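\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On Roth's theorem and Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that subsets of $\{1,\dots,N\}$ free of non-trivial three-term arithmetic progressions have size $O(N(\log\log N)^3/\log N)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following bound.

\begin{theorem}\label{thm.roth}
Let $N \geq 3$. Every set $A \subset \{1,\dots,N\}$ without a non-trivial three-term arithmetic progression satisfies
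\begin{equation*}
|A| = O\left(\frac{N(\log\log N)^3}{\log N}\right).
\end{equation*}
\end{theorem}

After work of Roth \cite{roth}, Heath-Brown \cite{hb}, Szemer\'edi \cite{sze} and Bourgain \cite{bou99,bou08}, a bound of this shape was first proved by Sanders \cite{san11}, with the exponent $5$ on the double logarithm.\footnote{We follow the arXiv version of \cite{san11}; the result is also quoted with the exponent $6$.} Bloom \cite{bloom} lowered the exponent to $4$ and Schoen \cite{schoen} to $3+o(1)$, while Bloom and Sisask \cite{bs19} found a more direct argument giving $7$. Much stronger bounds are now known. Bloom and Sisask \cite{bs20} passed $N/\log N$, and Kelley and Meka \cite{km} reached $N\exp(-\Omega(\log^{1/12}N))$; see \cite{bs23} for a streamlined account, and Raghavan \cite{rag} for the exponent $1/6-o(1)$. Our contribution is therefore the proof rather than the bound.

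Each of these arguments, from \cite{san11} onwards, relies on Croot--Sisask almost-periodicity \cite{cs} together with a local form of Chang's theorem \cite{chang}, or on a finer structure theorem for the large spectrum. We need none of these, nor any moment inequality, and we assume nothing beyond Fourier inversion and Parseval's theorem. The main observation is that if $F$ is a suitably normalised convolution, then $(1-F/2)^k$ is concentrated where $F$ is small and is also an average of Riesz products with $k$ factors. Choosing one of these products supplies all the characters needed for a density increment. This is Proposition \ref{prop.riesz}, whose closest antecedents, due to Lee \cite{lee} and to Croot, {\L}aba and Sisask \cite{cls}, are discussed in \S\ref{sec.riesz}. The surrounding iteration is that of Bourgain \cite{bou99}, in the form given to it in \cite{bs19}.

In the other direction, Behrend \cite{beh} constructed progression-free sets of size $N\exp(-O(\sqrt{\log N}))$. The implied constant has been improved by Elsholtz, Hunter, Proske and Sauermann \cite{ehps}.

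\section{Notation}

Throughout, $G$ is a finite Abelian group of odd order, so that $x \mapsto 2x$ is an automorphism. We write $2\cdot S:=\{2s:s \in S\}$, and $\mu_S:=1_S/|S|$ for non-empty $S \subset G$. Convolution is with respect to counting measure:
\begin{equation*}
f \ast g(x):=\sum_{y \in G}f(y)g(x-y).
\end{equation*}
Thus if $S=-S$ then $\|1_A \ast \mu_S\|_\infty$ is the largest density of $A$ on a translate of $S$. The number of three-term progressions in $A$, trivial ones included, is
\begin{equation*}
T(A):=\sum_{y \in A}1_A \ast 1_A(2y).
\end{equation*}

For $\gamma$ in the group $\wh{G}$ of characters we put $\wh{f}(\gamma):=|G|^{-1}\sum_x f(x)\overline{\gamma(x)}$, so that $f=\sum_\gamma \wh{f}(\gamma)\gamma$. To a non-empty set $S$ we attach the non-negative function
\begin{equation*}
F_S(y):=\frac{1_S \ast 1_S(2y)}{|S|}=\frac{|G|}{|S|}\sum_{\gamma \in \wh{G}}\wh{1_S}(\gamma)^2\gamma(y)^2.
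\end{equation*}
Since $\gamma \mapsto \gamma^2$ permutes $\wh{G}$, Parseval's theorem gives
\begin{equation}\label{eqn.norm}
\sum_{\gamma \in \wh{G}}|\wh{F_S}(\gamma)|=1.
\end{equation}

\section{Bohr sets}

The material in this section is standard (see \cite{bou99}), but the weak forms we need are quick to prove. For $\Gamma \subset \wh{G}$ and $\rho>0$, the \emph{Bohr set} of \emph{rank} $|\Gamma|$ and \emph{radius} $\rho$ is
\begin{equation*}
B(\Gamma,\rho):=\{x \in G: |\arg\gamma(x)| \leq \rho \textrm{ for all } \gamma \in \Gamma\},
\end{equation*}
where $\arg$ takes values in $(-\pi,\pi]$, and $\Gamma$ and $\rho$ are regarded as part of the data. Bohr sets are symmetric, contain $0$, and satisfy $B(\Gamma,\rho)+B(\Gamma,\rho') \subset B(\Gamma,\rho+\rho')$.

\begin{lemma}[Size]\label{lem.size}
If $|\Gamma|=d$ and $0<r \leq \rho$ then $|B(\Gamma,\rho)| \leq \lceil 2\rho/r\rceil^d|B(\Gamma,r)|$. In particular, $|B(\Gamma,r)| \geq (r/8)^d|G|$ when $r \leq 1$.
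\end{lemma}
\begin{proof}
Partition $[-\rho,\rho]^\Gamma$ into $\lceil 2\rho/r\rceil^d$ cubes of side at most $r$. If the map $x \mapsto (\arg\gamma(x))_{\gamma \in \Gamma}$ sends $x$ and $x'$ to the same cube then $x-x' \in B(\Gamma,r)$, so each cube receives at most $|B(\Gamma,r)|$ elements. For the last assertion take $\rho=\pi$.
\end{proof}

Fix a parameter $\eta \in (0,1/100]$, to be chosen at the end of the paper. For $B=B(\Gamma,\rho)$ we put $B^+:=B(\Gamma,(1+\eta^2)\rho)$, and we call $B$ \emph{regular} if $|B^+| \leq (1+\eta)|B|$.

\begin{lemma}[Regularity]\label{lem.reg}
If $|\Gamma| \leq 1/(4\eta)$ and $\rho>0$ then $B(\Gamma,r)$ is regular for some $r \in [\rho,2\rho]$.
\end{lemma}
\begin{proof}
Let $m:=\lceil 1/(2\eta^2)\rceil$. The radii $(1+\eta^2)^j\rho$ with $0 \leq j \leq m$ all lie in $[\rho,2\rho]$. If none of them gave a regular Bohr set we would have
\begin{equation*}
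\frac{|B(\Gamma,2\rho)|}{|B(\Gamma,\rho)|}>(1+\eta)^m \geq 2^{\eta m} \geq 4^{|\Gamma|},
\end{equation*}
contrary to Lemma \ref{lem.size}.
\end{proof}

Finally, composing the characters of $B$ with $x \mapsto x/2$ shows that $2\cdot B$ is a Bohr set with the same rank and radius as $B$, and that it is regular if $B$ is.

\section{Riesz products}\label{sec.riesz}

The idea is easiest to see in $G=(\Z/3\Z)^n$. Suppose that $F \geq 0$ has $\sum_\gamma|\wh{F}(\gamma)|=1$ and vanishes on a set of density $\delta$. The weight $W:=(1-F/2)^k$ equals $1$ on that set and is at most $e^{-k\epsilon/2}$ wherever $F>\epsilon$. Hence the $W$-weighted mean of $F$ is at most $2\epsilon$ once $k \geq 2\epsilon^{-1}\log (1/\epsilon\delta)$. On the other hand, expanding the power writes $W$ as an average of positive functions, each depending on only $k$ characters. So $F$ has mean at most $2\epsilon$ on some affine subspace of codimension at most $k$.

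In the application $\epsilon$ is comparable to the density of $A$, and it is the linear dependence on $\epsilon^{-1}$ that yields a full power of $\log N$. Croot, {\L}aba and Sisask \cite{cls} sample characters with the same probabilities as we do. They add the samples to approximate $F$, at a cost quadratic in $\epsilon^{-1}$, whereas we multiply them and ask only for a one-sided estimate. Lee \cite{lee} expands a truncated exponential weight into Riesz products and selects one by averaging, in order to reprove the theorem of Bloom \cite{bloom} on the large spectrum. We use the same device, but build the weight from $F$ itself and never pass to the spectrum. Selecting one term from a high power is also the mechanism behind sifting \cite{km}, and the near-constancy of Riesz products on Bohr sets is used in \cite{bou08,san08}.

The argument localises to arbitrary sets with almost no change.

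\begin{proposition}\label{prop.riesz}
Let $F:G \rightarrow [0,\infty)$ have $\sum_\gamma|\wh{F}(\gamma)|=1$, let $\epsilon>0$, and let $k$ be a positive integer. Suppose that $X \subset Y \subset Z$ are non-empty subsets of $G$ with
\begin{equation*}
\sum_{x \in X}F(x) \leq \frac{|X|}{k} \quad\textrm{and}\quad e^{-k\epsilon/2}|Y|+|Z \setminus Y| \leq \frac{\epsilon|X|}{2}.
\end{equation*}
Then there are a set $\Lambda$ of at most $k$ characters and a probability measure $\nu$ on $Y$ such that
\begin{equation*}
\sum_{y \in Y}\nu(y)F(y+t) \leq 6\epsilon \quad \textrm{whenever } t \in B(\Lambda,1/k) \textrm{ and } Y+t \subset Z.
\end{equation*}
\end{proposition}
\begin{proof}
Note that $0 \leq F \leq 1$, and put $W:=(1-F/2)^k$. By Bernoulli's inequality,
\begin{equation*}
\sum_Y W \geq \sum_X (1-kF/2) \geq |X|/2.
\end{equation*}
Considering separately the points where $F \leq \epsilon$ and where $F>\epsilon$, we see that $FW \leq \epsilon W+e^{-k\epsilon/2}$. Using this on $Y$, and $FW \leq 1$ on $Z \setminus Y$, we get
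\begin{equation}\label{eqn.weight}
\sum_Z FW \leq \epsilon\sum_Y W+e^{-k\epsilon/2}|Y|+|Z \setminus Y| \leq 2\epsilon\sum_Y W.
\end{equation}

Write $\wh{F}(\gamma)=p_\gamma\omega_\gamma$ with $p_\gamma \geq 0$ and $|\omega_\gamma|=1$, and let $r_\gamma:=1-\frac{1}{2}\Re(\omega_\gamma\gamma)$. As $F$ is real and $\sum_\gamma p_\gamma=1$, we have $1-F/2=\sum_\gamma p_\gamma r_\gamma$. Therefore
\begin{equation*}
W=\sum_{\gamma_1,\dots,\gamma_k}p_{\gamma_1}\cdots p_{\gamma_k}\,r_{\gamma_1}\cdots r_{\gamma_k}
\end{equation*}
is a convex combination of the Riesz products $r_{\gamma_1}\cdots r_{\gamma_k}$. Both ends of (\ref{eqn.weight}) are linear in $W$, so one of these products, say $R=r_{\gamma_1}\cdots r_{\gamma_k}$, satisfies
\begin{equation*}
\sum_Z FR \leq 2\epsilon\sum_Y R.
\end{equation*}

Put $\Lambda:=\{\gamma_1,\dots,\gamma_k\}$ and let $t \in B(\Lambda,1/k)$. Each factor of $R$ is at least $1/2$ everywhere and changes by at most $1/(2k)$ under translation by $t$. Hence $R(y) \leq (1+1/k)^kR(y+t) \leq 3R(y+t)$ for all $y$. If also $Y+t \subset Z$ then
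\begin{equation*}
\sum_{y \in Y}R(y)F(y+t) \leq 3\sum_Z FR \leq 6\epsilon\sum_Y R,
\end{equation*}
and we may take $\nu(y):=R(y)/\sum_Y R$.
\end{proof}

\section{Proof of the main theorem}

Theorem \ref{thm.roth} will be deduced from a counting statement, which is \cite[Theorem 6.1]{san11} with the exponent $5$ replaced by $3$.

\begin{theorem}\label{thm.main}
If $G$ is a finite Abelian group of odd order and $A \subset G$ has size $\alpha|G|>0$, then
\begin{equation*}
T(A) \geq \exp\left(-O\left(\alpha^{-1}\log^3(2/\alpha)\right)\right)|G|^2.
\end{equation*}
\end{theorem}

We prove this by iterating the next lemma. The first step of its proof is Bourgain's two-scale averaging \cite{bou99}, and the third is the positivity argument of Bloom and Sisask \cite[\S\S3 and 5]{bs19}.

\begin{lemma}\label{lem.it}
Let $A \subset G$, let $B$ be a regular Bohr set of rank $d$ and radius $\rho \leq 1$, and suppose that $\|1_A \ast \mu_B\|_\infty \geq \sigma>0$. Put $k:=\lceil 20\sigma^{-1}\log\eta^{-1}\rceil$. Then either
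\begin{enumerate}
\item (many progressions) $T(A) \geq \eta^2(\eta^7\rho)^{2d}|G|^2$;
\item (density increment) or some regular Bohr set $B'$, of rank at most $d+k$ and radius in $[\eta^9\rho,\rho]$, has $\|1_A \ast \mu_{B'}\|_\infty \geq 1.1\sigma$;
\end{enumerate}
provided $\eta \leq \sigma^2/100$ and $d+k \leq 1/(4\eta)$.
\end{lemma}
\begin{proof}
Write $B=B(\Gamma,\rho)$ and $M:=1.1\sigma$, and suppose that both alternatives fail. The statement is unaffected by translating $A$, so we may assume that $|A \cap B| \geq \sigma|B|$. We shall use three regular Bohr sets provided by Lemma \ref{lem.reg}:
\begin{equation*}
B_1=B(\Gamma,\rho_1), \quad B_2=B(\Gamma,\rho_2), \quad B_3=B(\Gamma \cup \Lambda,\rho_3), \quad \textrm{with } \rho_j \in [\eta^{3j}\rho,2\eta^{3j}\rho].
\end{equation*}
The first two are chosen now, and the third once a set $\Lambda$ of at most $k$ characters has been found in Step 2. With $\rho_0:=\rho$, any such radii satisfy
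\begin{equation}\label{eqn.radii}
4\rho_{j+1} \leq \eta^2\rho_j \quad \textrm{for } j=0,1,2.
\end{equation}

\emph{Step 1: a translate of $A$ is dense in both $B_1$ and $B_2$.} For $j=1,2$ we have $B+B_j \subset B^+$, so
\begin{equation*}
\sum_{x \in B^+}1_A \ast \mu_{B_j}(x) \geq |A \cap B| \geq \frac{\sigma|B^+|}{1.01} \geq 0.9M|B^+|.
\end{equation*}
Hence $1_A \ast \mu_{B_1}(x)+1_A \ast \mu_{B_2}(x) \geq 1.8M$ for some $x$. There is no density increment, so each summand is at most $M$, and therefore each is at least $0.8M$. Translating $A$ again we may take $x=0$, and then the sets $A_j:=A \cap B_j$ satisfy
\begin{equation}\label{eqn.dense}
|A_j| \geq 0.8M|B_j|=0.88\sigma|B_j| \quad \textrm{for } j=1,2.
\end{equation}

\emph{Step 2: a smoothing of $1_{A_1} \ast 1_{A_1}$ is small somewhere.} Let $F:=F_{A_1}$. If $\sum_{A_2}F>|A_2|/k$ then, by (\ref{eqn.dense}), the bounds $\sigma^2 \geq 100\eta$ and $k \leq 1/\eta$, and Lemma \ref{lem.size},
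\begin{equation*}
T(A) \geq |A_1|\sum_{A_2}F \geq \frac{|A_1||A_2|}{k} \geq \eta^2|B_2|^2 \geq \eta^2(\eta^7\rho)^{2d}|G|^2,
\end{equation*}
which we have excluded. So $\sum_{A_2}F \leq |A_2|/k$. Moreover, with $\epsilon:=\sigma/10$, the choice of $k$ and the regularity of $B_2$ give
\begin{equation*}
e^{-k\epsilon/2}|B_2|+|B_2^+ \setminus B_2| \leq 2\eta|B_2| \leq \frac{\sigma^2|B_2|}{50} \leq \frac{\epsilon|A_2|}{2}.
\end{equation*}
In view of (\ref{eqn.norm}), Proposition \ref{prop.riesz} applies to $F$ and the sets $A_2 \subset B_2 \subset B_2^+$. It provides $\nu$ and $\Lambda$, and we now choose $B_3$.

Since $2\rho_3 \leq \eta^2\rho_2 \leq 1/k$, the conclusion of the proposition holds for $t=-s-s'$ whenever $s,s' \in B_3$. Averaging it over $s$ and $s'$, we find some $y \in B_2$ with
\begin{equation*}
\frac{1}{|B_3|^2}\sum_{s,s' \in B_3}F(y-s-s') \leq 6\epsilon \leq 0.6M.
\end{equation*}
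In terms of $u:=1_{A_1} \ast \mu_{2\cdot B_3}$, this says that
\begin{equation}\label{eqn.small}
u \ast u(2y) \leq 0.6M|A_1|.
\end{equation}

\emph{Step 3: positivity.} There is no density increment on the regular Bohr set $2\cdot B_3$, so $u \leq M$ everywhere. The functions $x \mapsto u(x)$ and $x \mapsto u(2y-x)$ each have sum $|A_1|$. Both are supported in $B(\Gamma,\rho_1+2\rho_2+2\rho_3)$, which lies in $B_1^+$ by (\ref{eqn.radii}). Consequently
\begin{equation*}
0 \leq \sum_{x \in B_1^+}(M-u(x))(M-u(2y-x))=M^2|B_1^+|-2M|A_1|+u \ast u(2y).
\end{equation*}
Regularity and (\ref{eqn.dense}) give $M|B_1^+| \leq 1.01M|B_1| \leq 1.3|A_1|$. With (\ref{eqn.small}), the right-hand side is thus at most $(1.3-2+0.6)M|A_1|<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\eta:=(\alpha/1000)^2$, and for $i \geq 0$ put
\begin{equation*}
\sigma_i:=1.1^i\alpha \quad\textrm{and}\quad k_i:=\lceil 20\sigma_i^{-1}\log\eta^{-1}\rceil.
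\end{equation*}
Summing a geometric series and using $\log\eta^{-1} \leq \eta^{-1/2}$, we have
\begin{equation}\label{eqn.rank}
D:=\sum_{i:\sigma_i \leq 1}k_i \leq 21\cdot 11\,\alpha^{-1}\log\eta^{-1} \leq \frac{1}{4\eta}.
\end{equation}
Let $i$ be the largest non-negative integer for which there is a regular Bohr set $B$, of rank at most $k_0+\dots+k_{i-1}$ and radius in $[\eta^{9i},1]$, with $\|1_A \ast \mu_B\|_\infty \geq \sigma_i$. There is a largest such integer: $i=0$ qualifies with $B=B(\emptyset,1)=G$, while any qualifying $i$ has $\sigma_i \leq 1$ and so $i \leq 11\log\alpha^{-1}$.

Apply Lemma \ref{lem.it} to this $B$ with $\sigma=\sigma_i$. Its provisos hold by the choice of $\eta$ and (\ref{eqn.rank}), and a density increment would contradict the maximality of $i$. Therefore
\begin{equation*}
T(A) \geq \eta^{2+2(9i+7)D}|G|^2.
\end{equation*}
Since $i$, $\log\eta^{-1}$ and $\alpha D$ are all $O(\log(2/\alpha))$, this is the claimed bound.
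\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.roth}]
Regard $A$ as a subset of $G=\Z/(2N+1)\Z$, of density $\alpha$. We may assume that $\alpha \geq 1/\log N$. For $x,y,z \in \{1,\dots,N\}$ the equation $x+z=2y$ holds in $G$ only if it holds in $\Z$, so $T(A)=|A| \leq |G|$. Theorem \ref{thm.main} now gives
\begin{equation*}
\log N=O\left(\alpha^{-1}\log^3(2/\alpha)\right)=O\left(\alpha^{-1}(\log\log N)^3\right),
\end{equation*}
and the result follows on rearranging.
\end{proof}

\end{document}
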